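\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\lam}{\lambda_1}

\begin{document}

\title[Exact rates of decay in stationary ARCH($\infty$) models]
{A characterisation of exact rates of decay of the autocovariance function of
ARCH($\infty$) models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weakly stationary ARCH($\infty$) processes whose autocovariance function is
asymptotically proportional to the kernel are characterised, with no regularity,
monotonicity or smallness assumed in advance. Proportionality holds if and only
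if the autocovariance function lies in an explicit class of subexponential or
nearly geometric sequences, and if and only if the kernel lies in that class and
obeys a stability condition. It is also shown that every subexponential kernel
produces a subexponential autocovariance function, whose rate is found
explicitly, and that the converse is false. The main tool is a theorem on
convolutions. It implies that, for a positive summable sequence $\gamma$,
convergence of $(\gamma*\gamma)(n)/\gamma(n)$ forces convergence of
$\gamma(n-1)/\gamma(n)$, which is the analogue for mass functions of a conjecture
of Foss and Korshunov.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The size of financial returns often remains correlated over long lags. The
finite--order ARCH models of Engle \cite{Engle} can only produce geometrically
decaying correlations, and slower rates call for dependence on the whole past.
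This is provided by the ARCH($\infty$) models of Robinson \cite{Robinson}, which
we take in the formulation of Giraitis, Kokoszka and Leipus \cite{GKL}.

\begin{definition}
Let $\xi=\{\xi(k):k\in\Z\}$ be independent and identically distributed
non--negative random variables, let $a\geq0$, and let $b(j)\geq0$ for $j\geq1$.
An ARCH($\infty$) process with \emph{kernel} $b$ is a solution $X$ of
\begin{equation}\label{eq:AH}\tag{AH}
 X(k)=\Bigl(a+\sum_{j=1}^\infty b(j)X(k-j)\Bigr)\xi(k),\qquad k\in\Z.
\end{equation}
\end{definition}

A basic question is when the autocovariance function $\rho$ of a weakly
stationary solution decays at exactly the rate of $b$. Polynomial bounds were
obtained in \cite{GKL,GS}. Zaffaroni \cite{Zaff} asserted that $\rho(n)/b(n)$
converges whenever $b$ decays more slowly than every geometric sequence. Appleby
and Daniels \cite{AD,AD2} gave a counterexample, and proved in \cite{AD} that the
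conclusion holds when $b$ is subexponential and asymptotic to a non--increasing
sequence. They also proved that $\rho$ has these two properties only if $b$ does,
provided that $\EE[\xi(0)]\sum_jb(j)<1/2$; weak stationarity requires this
quantity only to be less than $1$. Their results are recalled in
Section~\ref{sect:existing}.

Section~\ref{sect:rates} answers the question for all weakly stationary solutions
with $a>0$. The main result, Theorem~\ref{thm:main}, removes the restriction
involving $1/2$ and replaces monotonicity by a condition which is necessary as
well as sufficient. Above all, it shows that the mere convergence of
$\rho(n)/b(n)$ forces $b$ and $\rho$ into the resulting class. This last
implication is the difficult one, because nothing is known at the outset about
$b(n-1)/b(n)$. It rests on Theorem~\ref{thm:conv}, a result on convolutions which
also removes a hypothesis from a theorem of Foss and Korshunov \cite{FK}.

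Section~\ref{sect:full} examines the simplest statement that one might hope for,
namely that $b$ is subexponential if and only if $\rho$ is, with no side
condition. One implication is true, although the two rates of decay may differ.
The other is false, and we show that it survives for the decreasing envelopes of
$b$ and $\rho$. The proofs of the theorems are gathered in
Section~\ref{sect:proofs}.

\section{Preliminaries}\label{sect:prelim}

We write $\Z^+=\{0,1,2,\dots\}$ and regard every sequence as a function on $\Z$.
A sequence is \emph{one--sided} if it vanishes on the negative integers. In
particular we put $b(j)=0$ for $j\leq0$. We use the notation
\[
 (x*y)(n)=\sum_{j\in\Z}x(j)y(n-j),\qquad \check x(n)=x(-n),\qquad
 \tilde x(s)=\sum_{n\in\Z}x(n)s^n .
\]
For $x\geq0$ and $s>0$ the value $\tilde x(s)=+\infty$ is allowed. The unit mass
at $k$ is $\delta_k$, and $\delta=\delta_0$. The symbols $\sim$, $O$ and $o$
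refer to $n\to+\infty$ unless stated otherwise.

The following classes go back to Chover, Ney and Wainger \cite{CNW}; the notation
is that of \cite{AGR,AD}.

\begin{definition}
Let $r\in(0,1]$. A non--negative sequence $\gamma$ is in $\W(r)$ if
$\gamma(n)>0$ for all large $n$ and
\begin{gather}
 \lim_{n\to\infty}\frac{\gamma(n-1)}{\gamma(n)}=\frac1r,\qquad
 \sum_{n=0}^\infty\gamma(n)r^{-n}<\infty,\label{eq:W1}\\
 \lim_{M\to\infty}\limsup_{n\to\infty}\frac1{\gamma(n)}
 \sum_{j=M}^{n-M}\gamma(j)\gamma(n-j)=0.\label{eq:W2}
\end{gather}
It is in $\W^\downarrow(r)$ if, in addition, it is asymptotic to a
non--increasing sequence. Members of $\W(1)$ are called \emph{subexponential}.
\end{definition}

Membership depends only on the values at large positive $n$, which is why we
allow finitely many zeros on $\Z^+$. It is unchanged if $\gamma$ is replaced by a
sequence asymptotic to a positive multiple of $\gamma$. If $\gamma\in\W(r)$ is
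one--sided, then \eqref{eq:W1} and \eqref{eq:W2} give
$(\gamma*\gamma)(n)=O(\gamma(n))$.

\section{Discussion of Earlier Results on ARCH($\infty$) Processes}
\label{sect:existing}

Put $\lam=\EE[\xi(0)]$, $\sigma^2=\operatorname{Var}[\xi(0)]$ and
$B=\sum_{j\geq1}b(j)$. As in \cite{AD}, we assume throughout that
\begin{equation}\label{S0}\tag{S$_0$}
 a>0,\qquad 0<\lam<\infty,\qquad 0<\sigma<\infty,\qquad b\not\equiv0 .
\end{equation}
(The integrated case, in which $a=0$, is studied in \cite{GSS}.) Let $f=\lam b$.
The \emph{resolvent} $z=\sum_{k\geq0}f^{*k}$ is the one--sided solution of the
Volterra summation equation $z=\delta+f*z$. For $s>0$,
\begin{equation}\label{eq:ztilde}
 \tilde z(s)<\infty\ \text{ if and only if }\ \tilde f(s)<1,\quad
 \text{and then }\ \tilde z(s)=\frac1{1-\tilde f(s)}.
\end{equation}
The conditions for stationarity are
\begin{gather}
 \lam B<1,\label{S1}\tag{S$_1$}\\
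 \Omega^2:=\frac{\sigma^2}{\lam^2}\sum_{j=1}^\infty z(j)^2<1.
 \label{S2}\tag{S$_2$}
\end{gather}

\begin{theorem}[{\cite[Theorem~3.1]{GS}, in the form given in
\cite[Theorem~2]{AD}}]
Equation \eqref{eq:AH} has a weakly stationary solution if and only if
\eqref{S1} and \eqref{S2} hold. Its autocovariance function is then
$\rho=G\chi$, where
\[
 G=\Bigl(\frac{a\sigma}{1-\lam B}\Bigr)^2\frac1{1-\Omega^2},\qquad
 \chi(n)=\sum_{j=0}^\infty z(j)z(j+|n|),\quad n\in\Z .
\]
\end{theorem}

Under \eqref{S1} the sequence $\chi=z*\check z$ is even and summable, and
$0\leq f\leq z\leq\chi$. Convolving $\chi$ with $\delta-f$ and with
$\delta-\check f$ gives
\begin{align}
 \chi(n)&=(f*\chi)(n), && n\geq1,\label{eq:YW}\\
 \chi(n)&=z(n)+\sum_{j=1}^\infty f(j)\chi(n+j), && n\in\Z.\label{eq:adv}
\end{align}

The only other result from this literature which enters our proofs is the
following. It is a special case of \cite[Theorem~3.2]{AGR}, and is recorded as
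\cite[Lemma~3]{AD}; see also \cite{CNW}.

\begin{theorem}\label{thm:AGR}
If $b\in\W(r)$ and $\lam\tilde b(1/r)<1$, then
\begin{equation}\label{eq:zlim}
 \lim_{n\to\infty}\frac{z(n)}{b(n)}=\frac{\lam}{(1-\lam\tilde b(1/r))^2}.
\end{equation}
\end{theorem}

When $\lam\tilde b(1/r)<1$, define
\[
 \Gamma(r)=\frac{G\lam}{(1-\lam\tilde b(r))(1-\lam\tilde b(1/r))^2}.
\]
The result to be improved reads as follows.

\begin{theorem}[{\cite[Theorems~4--7]{AD}}]\label{thm:AD}
Let \eqref{S1} and \eqref{S2} hold and let $r\in(0,1]$.
\begin{itemize}
\item[(i)] If $\lam\tilde b(1/r)<1$ and $b\in\W^\downarrow(r)$, then
$\rho\in\W^\downarrow(r)$ and $\rho(n)/b(n)\to\Gamma(r)$.
\item[(ii)] If $\lam\tilde b(1/r)<1/2$ and $\rho\in\W^\downarrow(r)$, then
$b\in\W^\downarrow(r)$.
\end{itemize}
\end{theorem}

In both parts, one of the two sequences is assumed to be regular. Thus
Theorem~\ref{thm:AD} does not say whether an irregular kernel can be
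asymptotically proportional to its autocovariance function.

\section{Exact Rates of Decay of the Autocovariance Function in the Class
$\W^*(r)$}\label{sect:rates}

\subsection{Subexponential decay in convolution equations}
Since $\chi(n)$ involves the values of $z$ beyond $n$, some control of forward
sums is needed. The appropriate condition is the following.

\begin{definition}
A sequence $\gamma\in\W(r)$ is in $\W^*(r)$ if
\begin{equation}\label{eq:W3}
 \lim_{M\to\infty}\limsup_{n\to\infty}\frac1{\gamma(n)}
 \sum_{j=M}^\infty\gamma(j)\gamma(n+j)=0.
\end{equation}
\end{definition}

This class is also preserved on passing to a sequence asymptotic to a positive
multiple of $\gamma$. Condition \eqref{eq:W3} is automatic if $\gamma$ is
\emph{almost decreasing}, that is, if $\sup_{j\geq n}\gamma(j)=O(\gamma(n))$.
Therefore
\[
 \W^\downarrow(r)=\W^*(r)=\W(r)\quad\text{for }r<1,\qquad
 \W^\downarrow(1)\subset\W^*(1)\subset\W(1).
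\]
The first inclusion is strict, as $n^{-2}(2+\sin\sqrt n)$ shows, and so is the
second, by Example~\ref{ex:osc} below.

The next theorem extracts all of this regularity from one asymptotic convolution
identity.

\begin{theorem}\label{thm:conv}
Let $u,v:\Z\to[0,\infty)$ be summable, and let each of them be either even or
one--sided. Suppose that $u(n)>0$ for all large $n$, and that
\begin{equation}\label{eq:uv}
 u(n)\sim v(n)\sim(u*v)(n).
\end{equation}
Then there is $r\in(0,1]$ such that $u\in\W(r)$ and
$\tilde u(1/r)+\tilde v(1/r)=1$. If at least one of $u$ and $v$ is even, then
$u\in\W^*(r)$.
\end{theorem}

The choice $u=v=\gamma/c$ gives the following.

\begin{corollary}\label{cor:FK}
Let $\gamma\geq0$ be one--sided, summable and positive for all large $n$. If
$(\gamma*\gamma)(n)/\gamma(n)\to c\in(0,\infty)$, then $\gamma\in\W(r)$ for some
$r\in(0,1]$, and $c=2\tilde\gamma(1/r)$. In particular $\gamma(n-1)/\gamma(n)$
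converges.
\end{corollary}

We also obtain a full converse to Theorem~\ref{thm:AGR}.

\begin{theorem}\label{thm:res}
Let \eqref{S1} hold. Then the following are equivalent:
\begin{itemize}
\item[(a)] $b(n)>0$ for all large $n$, and $z(n)/b(n)$ has a finite limit;
\item[(b)] for some $r\in(0,1]$, $b\in\W(r)$ and $\lam\tilde b(1/r)<1$;
\item[(c)] for some $r\in(0,1]$, $z\in\W(r)$.
\end{itemize}
In this case $r$ is the same in \textup{(b)} and \textup{(c)}, and
\eqref{eq:zlim} holds.
\end{theorem}

The equivalence of (b) and (c) belongs to the classical theory of \cite{CNW,EO}.
The new assertion is that (a) implies them.

\subsection{Necessary and sufficient conditions for decay at the rate of the
kernel}
We now state the main result. Its only hypothesis, beyond \eqref{S0}, is that a
weakly stationary solution exists.

\begin{theorem}\label{thm:main}
Let \eqref{S1} and \eqref{S2} hold. Then the following are equivalent:
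\begin{itemize}
\item[(a)] $b(n)>0$ for all large $n$, and $\rho(n)/b(n)$ has a finite limit;
\item[(b)] for some $r\in(0,1]$, $b\in\W^*(r)$ and $\lam\tilde b(1/r)<1$;
\item[(c)] for some $r\in(0,1]$, $\rho\in\W^*(r)$;
\item[(d)] $\rho(n)>0$ for all large $n$, and
$\sum_{j\in\Z}\rho(j)\rho(n-j)/\rho(n)$ has a finite limit.
\end{itemize}
In this case $r$ is the same in \textup{(b)} and \textup{(c)}, and
\begin{equation}\label{eq:rholim}
 \lim_{n\to\infty}\frac{\rho(n)}{b(n)}=\Gamma(r).
\end{equation}
\end{theorem}

Conditions (c) and (d) involve only the autocovariance function. When $r=1$ the
inequality in (b) is just \eqref{S1}, so $b\in\W^*(1)$ if and only if
$\rho\in\W^*(1)$. Since \eqref{eq:rholim} transfers asymptotic monotonicity in
either direction, we have in particular the optimal form of Theorem~\ref{thm:AD}.

\begin{corollary}\label{cor:AD}
Let \eqref{S1} and \eqref{S2} hold and let $r\in(0,1]$. Then
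$\rho\in\W^\downarrow(r)$ if and only if $b\in\W^\downarrow(r)$ and
$\lam\tilde b(1/r)<1$.
\end{corollary}

\subsection{Connections with earlier work}
The kernels considered in \cite[Theorem~2]{Zaff} obey $b(n)/\zeta^n\to\infty$ for
every $\zeta\in(0,1)$, which excludes $r<1$. For such kernels,
Theorem~\ref{thm:main} shows that the conclusion asserted there holds precisely
when $b\in\W^*(1)$. By Theorem~\ref{thm:res}, the corresponding assertion about
$z$ holds precisely when $b\in\W(1)$. So the failure observed for periodically
modulated kernels in \cite{AD,AD2} occurs for \emph{every} kernel such that
$b(n-1)/b(n)$ does not converge.

Corollary~\ref{cor:AD} is the easy part of Theorem~\ref{thm:main}. It follows
from \eqref{eq:adv} and the classical theory, without Theorem~\ref{thm:conv}.

The closest result to Corollary~\ref{cor:FK} that we know is
\cite[Theorem~8]{FK}, which extends work in \cite{CNW}. It reaches the same
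conclusion under the additional hypothesis that
$\liminf_n\gamma(n-1)/\gamma(n)$ is at least the radius of convergence of
$\tilde\gamma$. Conjecture~1 of \cite{FK} is that the corresponding hypothesis can
be dropped for tails of distributions. Corollary~\ref{cor:FK} proves the analogue
for mass functions; we make no claim about the conjecture for tails.

For distributions on the whole line, local subexponentiality is defined with the
ratio limit as an assumption \cite{MW}, and a condition of the type \eqref{eq:W3}
is known to enter its characterisation. Equivalence theorems in that setting,
such as those of Matsui and Watanabe \cite{MW}, assume almost decrease. Jiang,
Wang and Cui \cite{JWC} showed that a subexponential density need not be almost
decreasing, and that the one--sided and two--sided notions differ.

Three ideas in our proofs are borrowed. The extreme point argument in
Lemma~\ref{lem:exp} is that of Choquet and Deny \cite{CD}. The subadditive
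weights in Lemma~\ref{lem:const} follow Rudin \cite{Rudin}, Foss and Korshunov
\cite{FK}, and Denisov, Foss and Korshunov \cite{DFK}. Differentiating the
generating function, as in Lemma~\ref{lem:inv}, is a standard device in the
theory surveyed in \cite{EO}. To our knowledge, the steps which produce the ratio
limit, Lemmas~\ref{lem:pair}, \ref{lem:ad} and~\ref{lem:cone}, are new.

\section{The Autocovariance Function in the Full Class $\W(1)$}\label{sect:full}

In this section \eqref{eq:W3} is not assumed. Subexponentiality still passes from
$b$ to $\rho$, and the exact rate can still be found.

\begin{theorem}\label{thm:forward}
Let \eqref{S1} and \eqref{S2} hold. If $b\in\W(1)$, then $\rho\in\W(1)$ and
\begin{equation}\label{eq:general}
 \rho(n)\sim\frac{G\lam}{(1-\lam B)^4}
 \Bigl((1-2\lam B)\,b(n)+\lam\sum_{j=1}^\infty b(j)b(n+j)\Bigr).
\end{equation}
\end{theorem}

Under \eqref{eq:W3} the sum in \eqref{eq:general} is asymptotic to $Bb(n)$, and we
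recover \eqref{eq:rholim}. In general the sum can dominate, as the next example
shows. Oscillating exponents of this kind appear in \cite{Cline,JWC}.

\begin{example}\label{ex:osc}
Let $b(n)=\epsilon e^{-h(n)}$ for $n\geq1$, where
\[
 h(x)=x^{1/10}\exp\bigl(2\sin(\tfrac15\log x)\bigr),\qquad x\geq1 .
\]
Conditions \eqref{S1} and \eqref{S2} hold for all small $\epsilon>0$, because
$\sum_{j\geq1}z(j)=\lam B/(1-\lam B)$. We have
$e^{-2}\leq x^{-1/10}h(x)\leq e^2$ and $-3/10\leq xh'(x)/h(x)\leq1/2$. Hence
$h'(x)\to0$, which gives \eqref{eq:W1} with $r=1$, and $h(x)/\sqrt x$ is
non--increasing. For $1\leq j\leq n/2$ it follows that
\[
 h(n)-h(n-j)\leq\frac{j}{2(n-j)}\,h(n-j)
 \leq\frac12\sqrt{\frac j{n-j}}\;h(j)\leq\frac12h(j).
\]
Thus $b(j)b(n-j)/b(n)\leq\epsilon e^{-h(j)/2}$, which is summable in $j$. So
$b\in\W(1)$.

Now put $x_k=\exp(5\pi(2k+\frac12))$, $n_k=\lceil x_k\rceil$ and
$j_k=\lceil e^{5\pi}x_k\rceil$. As $k\to\infty$,
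\[
 h(n_k)\sim e^2x_k^{1/10},\qquad h(j_k)\sim e^{\pi/2-2}x_k^{1/10},\qquad
 h(n_k+j_k)\leq\sqrt2\,h(j_k).
\]
Since $(1+\sqrt2)e^{\pi/2-2}<e^2$, we obtain
\begin{equation}\label{eq:blow}
 \frac{\chi(n_k)}{f(n_k)}\geq\frac{f(j_k)f(n_k+j_k)}{f(n_k)}\to\infty .
\end{equation}
Therefore $b\notin\W^*(1)$. Both $b$ and $\rho$ are subexponential, but $\rho/b$
is unbounded.
\end{example}

In the converse direction, a subexponential $\rho$ always determines the
decreasing envelope of $b$ asymptotically.

\begin{theorem}\label{thm:env}
Let \eqref{S1} and \eqref{S2} hold. If $\rho\in\W(1)$, then
\[
 \limsup_{n\to\infty}\frac{b(n)}{\rho(n)}=\frac1{\Gamma(1)},\qquad
 \max_{j\geq n}\rho(j)\sim\Gamma(1)\max_{j\geq n}b(j).
\]
\end{theorem}

It does not, however, force $b$ to be subexponential, no matter how small
$\lam B$ may be.

\begin{theorem}\label{thm:counter}
Let $a$ and $\xi$ be as in \eqref{S0}. There are kernels $b$ obeying \eqref{S1}
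and \eqref{S2}, with $B$ arbitrarily small, such that $\rho\in\W(1)$ while
$b(n)=0$ for infinitely many $n\geq1$.
\end{theorem}

\section{Proofs}\label{sect:proofs}

\subsection{Convolutions}
In this subsection $u$ and $v$ are as in Theorem~\ref{thm:conv}. Put $p=u+v$, and
fix $n_0\geq1$ such that $u(n),v(n)>0$ for $n\geq n_0$. For $M\geq1$ let
\[
 E_M(n)=\sum_{j:\ |j|\geq M,\ |n-j|\geq M}u(j)v(n-j).
\]
For $n\geq2M$ we have
\[
 (u*v)(n)=\sum_{|k|<M}\bigl(u(k)v(n-k)+v(k)u(n-k)\bigr)+E_M(n).
\]
Every term is non--negative, so \eqref{eq:uv} gives, for each fixed $M$,
\begin{equation}\label{eq:dec}
 u(n)=\sum_{|k|<M}p(k)u(n-k)+E_M(n)+o(u(n)).
\end{equation}
In particular,
\begin{equation}\label{eq:back}
 u(n-k)=O(u(n))\quad\text{whenever }p(k)>0,\text{ and so for each }k\geq n_0 .
\end{equation}
Let $R$ be the radius of convergence of $\sum_{n\geq0}u(n)s^n$. Then $R\geq1$,
and $R<\infty$ by \eqref{eq:back}. If $u$ or $v$ is even, then \eqref{eq:back}
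holds for all $|k|\geq n_0$, and composing two shifts gives
\begin{equation}\label{eq:H}
 u(n+1)=O(u(n)),\qquad u(n-1)=O(u(n)).
\end{equation}
We shall see in Lemma~\ref{lem:H} that \eqref{eq:H} holds in the remaining case
too.

The aim is to prove that $u(n-1)/u(n)\to R$ and that $\tilde p(R)=1$. We start
with an elementary inequality. It says that if a sequence never rises by more than
a large factor $K$, then the central part of its convolution square rises by at
most about $K/2$.

\begin{lemma}\label{lem:pair}
Let $L,M,m$ be positive integers, let $n=m+L$, and let $K\geq1$. Suppose that
$\phi$ is positive on $[M,n]$ and that $\phi(j)\leq K\phi(i)$ for
$M\leq i\leq j\leq n$. Then
\[
 \sum_{j=M+L}^{m-M}\phi(j)\phi(n-j)\leq\Bigl(\frac K2+2\sqrt K\Bigr)
 \sum_{j=M}^{m-M}\phi(j)\phi(m-j).
\]
\end{lemma}

\begin{proof}
Denote the sum on the right by $S$. Call $j\in[M,n]$ \emph{steep} if $j\geq M+L$
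and $\phi(j)>\sqrt K\phi(j-L)$. If $j$ is steep then $j-L$ is not, for otherwise
$\phi(j)>K\phi(j-2L)$ with $j-2L\geq M$.

The sum on the left runs over the ordered pairs $(j,j')$ with $j+j'=n$ and
$j,j'\geq M+L$. If $j$ is not steep, then
$\phi(j)\phi(j')\leq\sqrt K\phi(j-L)\phi(j')$, so these pairs contribute at most
$\sqrt KS$. The same holds for the pairs in which $j'$ is not steep. If both are
steep, we use
\[
 \phi(j)\phi(j')\leq\frac K2\bigl(\phi(j-L)\phi(j')+\phi(j)\phi(j'-L)\bigr).
\]
In the pair $(j-L,j')$ only the second entry is steep, and in $(j,j'-L)$ only the
first. Hence no term of $S$ is used twice, and these pairs contribute at most
$KS/2$.
\end{proof}

\begin{lemma}\label{lem:ad}
Let $s>0$ obey $\tilde p(s)<1$. Then there is $K_s<\infty$ such that
\[
 u(j)s^j\leq K_s\,u(i)s^i\qquad\text{for all }j\geq i\geq n_0 .
\]
\end{lemma}

\begin{proof}
Put $\phi(n)=u(n)s^n$, $\psi(n)=v(n)s^n$, $q=\phi+\psi$ and
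$\mu=\sum_kq(k)=\tilde p(s)<1$. By \eqref{eq:dec},
\begin{equation}\label{eq:dect}
 \phi(n)=\sum_{|k|<M}q(k)\phi(n-k)+D_M(n)+o(\phi(n)),
\end{equation}
where $D_M(n)$ is the sum of $\phi(j)\psi(n-j)$ over $|j|\geq M$, $|n-j|\geq M$.
Since $\phi(n)\to0$, the quantity $\kappa(i)=\max_{j\geq i}\phi(j)/\phi(i)$ is
finite for $i\geq n_0$. Suppose, for a contradiction, that $\kappa$ is unbounded.

\emph{Step 1: extremal pairs.}
There is a sequence of indices $i_0\to\infty$ along which
$1<\kappa(i_0)\to\infty$ and $\kappa(i_0)=\max_{n_0\leq i\leq i_0}\kappa(i)$. For
each of them, let $n$ maximise $\phi$ on $[i_0,\infty)$ and let $m$ minimise
$\phi$ on $[i_0,n]$. Put $K=\phi(n)/\phi(m)\geq\kappa(i_0)$ and $L=n-m\geq1$. Then
\begin{equation}\label{eq:ext}
 \phi(j)\leq K\phi(i)\qquad\text{whenever }n_0\leq i\leq n\text{ and }j\geq i .
\end{equation}
Indeed, for $i\leq i_0$ this follows from $\kappa(i)\leq\kappa(i_0)$, and for
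$i\geq i_0$ from the choice of $n$ and $m$. Taking $i=m$, and then $j=n$, gives
\begin{equation}\label{eq:maxmin}
 \phi(j)\leq\phi(n)\quad(j\geq m),\qquad
 \phi(i)\geq\phi(m)\quad(n_0\leq i\leq n).
\end{equation}
From now on limits are taken along this sequence, so that $m,n,K\to\infty$. We
pass to a subsequence on which $L$ is constant or tends to infinity, and on which
the limits
\[
 \alpha(k)=\lim\frac{\phi(n-k)}{\phi(n)},\qquad
 \beta(k)=\lim\frac{\phi(m-k)}{\phi(m)}
\]
exist for every $k$ with $q(k)>0$. This is possible by \eqref{eq:back}. Let
$P=\sum q(k)\alpha(k)$ and $Q=\sum q(k)\beta(k)$, summed over these $k$, and let
$P_M$ and $Q_M$ be the partial sums over $|k|<M$. By \eqref{eq:dect},
\[
 D_M(n)/\phi(n)\to1-P_M,\qquad D_M(m)/\phi(m)\to1-Q_M .
\]
In particular $P\leq1$ and $Q\leq1$.

\emph{Step 2: we show that}
\begin{equation}\label{eq:half}
 1-P\leq\tfrac12(1-Q).
\end{equation}
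Put $\epsilon_M=\sup_{j\geq M}|\psi(j)/\phi(j)-1|$ and
$t_M=\sum_{|j|\geq M}q(j)$, and fix $M>n_0$ with $\epsilon_M<1$. By
\eqref{eq:back}, $C=\sup_{y\geq n_0}\phi(y)/\phi(y+n_0)$ is finite. We classify
the terms of $D_M(n)$ by the larger index $y=\max(j,n-j)\geq n/2$. The terms with
a given $y$ total at most $2q(n-y)\phi(y)$, and $|n-y|\geq M$.
\begin{itemize}
\item If $y>m-n_0$, then $\phi(y)\leq C\phi(y+n_0)\leq C\phi(n)$ by
\eqref{eq:maxmin}. These terms total at most $2Ct_M\phi(n)$.
\item There are fewer than $M$ values of $y$ with $m-M<y\leq m-n_0$. For each of
them, $\phi(y)=O(\phi(m))=o(\phi(n))$ by \eqref{eq:back}.
\item If $y\leq m-M$, both indices lie in $[M+L,m-M]$. Lemma~\ref{lem:pair}
applies to these terms, by \eqref{eq:ext}.
\end{itemize}
Altogether,
\[
 D_M(n)\leq2Ct_M\phi(n)+o(\phi(n))
 +\frac{1+\epsilon_M}{1-\epsilon_M}\Bigl(\frac K2+2\sqrt K\Bigr)D_M(m).
\]
Dividing by $\phi(n)=K\phi(m)$ and passing to the limit yields
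\[
 1-P_M\leq2Ct_M+\frac{1+\epsilon_M}{1-\epsilon_M}\cdot\frac{1-Q_M}2 .
\]
Letting $M\to\infty$ proves \eqref{eq:half}.

\emph{Step 3: the contradiction.}
If $L\to\infty$, then \eqref{eq:maxmin} gives $\alpha(k)\leq1\leq\beta(k)$ for
every $k$. So $P\leq\mu\leq Q$, and \eqref{eq:half} gives $1-\mu\leq(1-\mu)/2$.
This is false, since $\mu<1$.

If $L$ is constant, then \eqref{eq:H} fails, because
$K=\phi(m+L)/\phi(m)\to\infty$. Hence $u$ and $v$ are both one--sided, and only
$k\geq0$ occur in $P$ and $Q$. For these $k$, \eqref{eq:ext} gives
$\phi(n-k)\leq K\phi(m-k)$, and so $\alpha(k)\leq\beta(k)$. For $k=L+n_0$ we have
$q(k)>0$ and $\beta(k)\geq1$, whereas $\alpha(k)=0$ because
$\phi(n-k)=\phi(m-n_0)=O(\phi(m))$. Therefore $P<Q\leq1$, which again contradicts
\eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:H}
The estimates \eqref{eq:H} hold in all cases.
\end{lemma}

\begin{proof}
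We may assume that $u$ and $v$ are one--sided. Since $u(n)\to0$, there are
infinitely many $n$ with $u(n)=\min_{n_0\leq j\leq n}u(j)$. Applying
\eqref{eq:dec} along these $n$ gives $\sum_{0\leq k<M}p(k)\leq1$ for every $M$.
Hence $\tilde p(1/2)<\tilde p(1)\leq1$, and Lemma~\ref{lem:ad} gives
$u(n+1)=O(u(n))$. Consequently $u(n-1)=O(u(n-n_0))$, which is $O(u(n))$ by
\eqref{eq:back}.
\end{proof}

Next we study the linear inequalities which $u$ satisfies asymptotically. Let
$\mathcal P$ be the set of finitely supported $\ell:\Z\to\R$ such that
\[
 \liminf_{n\to\infty}\frac{(\ell*u)(n)}{u(n)}\geq0 .
\]
By \eqref{eq:H}, $\mathcal P$ is invariant under shifts. Let $p_M$ be equal to $p$
on $\{|k|<M\}$ and to zero elsewhere.

\begin{lemma}\label{lem:cone}
If $\ell\in\mathcal P$, then $\ell*(\delta-p_M)\in\mathcal P$ for every $M\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:dec} and \eqref{eq:H},
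\[
 (\ell*(\delta-p_M)*u)(n)=(\ell*E_M)(n)+o(u(n)),
\]
and $E_M(n-i)=O(u(n))$ for each fixed $i\in\Z$. For large $n$, choose an integer
$J\in[n/3,2n/3]$ which minimises $u(J)v(n-J)$. Then
\[
 u(J)v(n-J)=O\bigl((u*v)(n)/n\bigr)=o(u(n)).
\]
Fix $i$, and split $E_M(n-i)$ according to whether the argument of $u$ exceeds
$J$. For large $n$ this gives
\[
 E_M(n-i)=\sum_{\substack{j\leq J\\ |j|\geq M}}u(j)v(n-j-i)
 +\sum_{\substack{j<n-J-i\\ |j|\geq M}}v(j)u(n-j-i).
\]
In the first sum $n-j-i\geq n/3-i$, so replacing $v$ by $u$ there causes an error
$o(u(n))$. In the second sum we replace the condition $j<n-J-i$ by $j<n-J$. This
affects $|i|$ terms, each of which is $O(u(J)v(n-J))$ by \eqref{eq:H} and
\eqref{eq:uv}. Hence
\[
 E_M(n-i)=\sum_{j\leq2n/3}w_n(j)u(n-j-i)+o(u(n)),
\]
with weights $w_n(j)\geq0$ which do not depend on $i$. The case $i=0$ shows that
$\sum_jw_n(j)u(n-j)=O(u(n))$. Multiplying by $\ell(i)$ and summing over the
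finitely many $i$ concerned, we get
\[
 (\ell*E_M)(n)=\sum_{j\leq2n/3}w_n(j)\,(\ell*u)(n-j)+o(u(n)).
\]
Given $\epsilon>0$, for large $n$ we have $(\ell*u)(n-j)\geq-\epsilon u(n-j)$ for
all $j\leq2n/3$. Therefore $\liminf_n(\ell*E_M)(n)/u(n)\geq0$.
\end{proof}

\begin{lemma}\label{lem:exp}
We have $\tilde p(R)\leq1$ and $u(n-1)/u(n)\to R$.
\end{lemma}

\begin{proof}
Define
\[
 \mathcal C=\Bigl\{g\in\R^{\Z}:\ \sum_k\ell(k)g(k)\geq0\text{ for all }
 \ell\in\mathcal P\Bigr\},\qquad \mathcal K=\{g\in\mathcal C:g(0)=1\},
\]
and put $(\tau_kg)(i)=g(i+k)$. The set $\mathcal C$ is a convex cone, is closed
under pointwise convergence, and is invariant under each $\tau_k$. By
\eqref{eq:H}, $\mathcal P$ contains $\delta$ and $H\delta-\delta_{\pm1}$ for some
$H>0$. So every $g\in\mathcal C$ obeys $0\leq g(k\pm1)\leq Hg(k)$ for all $k$.
Thus the non--zero elements of $\mathcal C$ are everywhere positive, and
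$\mathcal K$ is compact and convex. Again by \eqref{eq:H}, every subsequence of
the functions $k\mapsto u(n-k)/u(n)$ has a pointwise limit point as $n\to\infty$.
By the definition of $\mathcal P$, all such limit points lie in $\mathcal K$.

Lemma~\ref{lem:cone} shows that
\begin{equation}\label{eq:super}
 g-\sum_{|k|<M}p(k)\tau_kg\in\mathcal C\qquad
 \text{for all }g\in\mathcal C,\ M\geq1 .
\end{equation}
Let $g$ be an extreme point of $\mathcal K$ and let $k\geq n_0$. By
\eqref{eq:super}, $g$ is the sum of $p(k)\tau_kg$ and another element of
$\mathcal C$. As $p(k)>0$, extremality forces $\tau_kg$ to be a multiple of $g$.
Taking $k=n_0$ and $k=n_0+1$, we find that $g(k)=t^k$ on $\Z$ for some $t>0$.

Let $T$ be the set of all $t>0$ such that $k\mapsto t^k$ is in $\mathcal K$. It is
compact. By the Krein--Milman theorem it is non--empty, and
$\min T\leq g(1)\leq\max T$ for every $g\in\mathcal K$. Hence all limit points of
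$u(n-1)/u(n)$ lie in $[\min T,\max T]$.

Evaluating \eqref{eq:super} at $0$ gives $\tilde p(t)\leq1$ for $t\in T$, so
$\max T\leq R$. On the other hand $\limsup_nu(n-1)/u(n)\geq R$, by the definition
of $R$. Therefore $\max T=R$ and $\tilde p(R)\leq1$. It remains to prove that
$\min T\geq R$.

If $R=1$ and one of $u,v$ is even, then $\tilde p(t)=\infty$ for $t<1$, and we
are done. Otherwise either $R>1$, or both sequences are one--sided. Now
$\tilde p$ is strictly increasing on $[1,R]$, because each of $\tilde u$ and
$\tilde v$ is a non--negative combination of the functions $s^k$ or of the
functions $s^k+s^{-k}$, $k\geq0$. In the one--sided case it is strictly
increasing on $(0,R]$. In either event $\tilde p(s)<1$ for all $s<R$ close enough
to $R$. For such $s$, Lemma~\ref{lem:ad} gives
$K_ss^{-k}\delta_k-\delta\in\mathcal P$ for every $k\geq1$. So each $t\in T$ obeys
$K_s(t/s)^k\geq1$ for every $k\geq1$, whence $t\geq s$. Letting $s\uparrow R$
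completes the proof.
\end{proof}

\begin{lemma}\label{lem:const}
We have $\tilde p(R)=1$.
\end{lemma}

\begin{proof}
Put $\phi(n)=u(n)R^n$ and $\psi(n)=v(n)R^n$. These are summable by
Lemma~\ref{lem:exp}, and $\phi\sim\psi\sim\phi*\psi$. For $\epsilon>0$ and real
$t\geq0$, let
\[
 w(n)=\exp\bigl(\epsilon\min(\max(n,0),t)\bigr)-1,\qquad
 \langle x\rangle=\sum_{n\in\Z}x(n)w(n).
\]
The exponent is subadditive on $\Z$, so $w(i+j)\leq w(i)+w(j)+w(i)w(j)$. Hence
\begin{equation}\label{eq:weights}
 \langle\phi*\psi\rangle\leq\langle\phi\rangle\tilde v(R)
 +\langle\psi\rangle\tilde u(R)+\langle\phi\rangle\langle\psi\rangle .
\end{equation}
Fix $\eta>0$. For each $\epsilon$, the quantity $\langle\phi\rangle$ is
continuous in $t$ and vanishes at $t=0$. By the definition of $R$ it tends to
infinity with $t$. So we may choose $t=t(\epsilon)$ with
$\langle\phi\rangle=\eta$. As $\epsilon\to0$, $w$ tends to zero pointwise, and it
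vanishes on the negative integers. Since $\phi\sim\psi\sim\phi*\psi$, it follows
that $\langle\psi\rangle\to\eta$ and $\langle\phi*\psi\rangle\to\eta$. Then
\eqref{eq:weights} gives $\eta\leq\eta\tilde p(R)+\eta^2$. As $\eta$ is
arbitrary, $\tilde p(R)\geq1$. The reverse inequality is in Lemma~\ref{lem:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Put $r=1/R$. Lemmas~\ref{lem:exp} and~\ref{lem:const} show that $u$ obeys
\eqref{eq:W1} and that $\tilde u(1/r)+\tilde v(1/r)=1$. By \eqref{eq:dec},
\[
 \lim_{n\to\infty}\frac{E_M(n)}{u(n)}=1-\sum_{|k|<M}p(k)R^k,
\]
which tends to zero as $M\to\infty$. Since
$E_M(n)\geq\sum_{j=M}^{n-M}u(j)v(n-j)$ and $u\sim v$, we obtain \eqref{eq:W2}. If
$v$ is even, then also $E_M(n)\geq\sum_{j\geq M}v(j)u(n+j)$, which gives
\eqref{eq:W3}. The case of even $u$ is symmetric.
\end{proof}

\subsection{Rates}
The passage from $z$ back to $b$ is made by the following lemma. We allow a
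comparison sequence which need not be asymptotic to $z$, as this is required for
Theorem~\ref{thm:env}.

\begin{lemma}\label{lem:inv}
Let $\gamma\in\W(r)$. Suppose that $z(n)=O(\gamma(n))$ and that
$z(n-1)=r^{-1}z(n)+o(\gamma(n))$. Then $\tilde f(1/r)<1$ and
\[
 f(n)=(1-\tilde f(1/r))^2z(n)+o(\gamma(n)).
\]
\end{lemma}

\begin{proof}
Since $\tilde z(1/r)<\infty$, the first claim follows from \eqref{eq:ztilde}. Let
$d=(\delta-f)*(\delta-f)$, so that $|d|\leq\delta+2f+f*f\leq2z$. Differentiating
$1-\tilde f=1/\tilde z$ gives $\tilde f'=(1-\tilde f)^2\tilde z'$. Comparing
coefficients, we have
\[
 f(n)=\sum_{k=0}^nd(k)\Bigl(1-\frac kn\Bigr)z(n-k),\qquad n\geq1 .
\]
Fix a large $M$. The terms with $k<M$ total
$z(n)\sum_{k<M}d(k)r^{-k}+o(\gamma(n))$. Those with $k>n-M$ total
$O(\gamma(n)/n)$. The rest are bounded in absolute value by
$C\sum_{k=M}^{n-M}\gamma(k)\gamma(n-k)$, with $C$ independent of $M$. Divide by
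$\gamma(n)$, let $n\to\infty$ and then $M\to\infty$, and use \eqref{eq:W2} together
with $\tilde d(1/r)=(1-\tilde f(1/r))^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
If (a) holds, then $z\sim cf$ for some $c\geq1$. Since $z(n)=(f*z)(n)$ for
$n\geq1$, Theorem~\ref{thm:conv} applies to $u=f$ and $v=z/c$. It gives
$f\in\W(r)$ and $\tilde f(1/r)=1-\tilde z(1/r)/c<1$, which is (b). By
Theorem~\ref{thm:AGR}, (b) implies (a), \eqref{eq:zlim}, and (c) with the same
$r$. By Lemma~\ref{lem:inv} with $\gamma=z$, (c) implies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\rho=G\chi$, we may work with $\chi$.

Suppose (a). Then $\chi\sim cf$ for some $c\geq1$. By \eqref{eq:YW},
Theorem~\ref{thm:conv} applies to the one--sided sequence $u=f$ and the even
sequence $v=\chi/c$. Hence $f\in\W^*(r)$ and
$\tilde f(1/r)=1-\tilde\chi(1/r)/c<1$, which is (b).

Suppose (b). By Theorem~\ref{thm:AGR}, $z\in\W^*(r)$. Using \eqref{eq:W1} for the
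terms $j<M$ and \eqref{eq:W3} for the others, we find that
\[
 \frac{\chi(n)}{z(n)}=\sum_{j=0}^\infty z(j)\frac{z(n+j)}{z(n)}
 \to\tilde z(r)=\frac1{1-\tilde f(r)} .
\]
Together with \eqref{eq:zlim}, this proves \eqref{eq:rholim}, (a), and (c) with
the same $r$.

Suppose (c). As $f\leq\chi$, the same splitting applied to \eqref{eq:adv} gives
\[
 \frac{z(n)}{\chi(n)}=1-\sum_{j=1}^\infty f(j)\frac{\chi(n+j)}{\chi(n)}
 \to1-\tilde f(r)>0 .
\]
So $z\in\W^*(r)$, and Lemma~\ref{lem:inv} with $\gamma=z$ gives (b). Moreover, for
$n\geq2M$,
\[
 (\chi*\chi)(n)=2\sum_{|k|<M}\chi(k)\chi(n-k)+\sum_{j=M}^{n-M}\chi(j)\chi(n-j)
 +2\sum_{j=M}^\infty\chi(j)\chi(n+j).
\]
By \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:W3}, we get
$(\chi*\chi)(n)/\chi(n)\to2\tilde\chi(1/r)<\infty$, which is (d).

Finally, suppose (d). Then $\chi*\chi\sim c\chi$ with $c\geq2\chi(0)>0$, and
Theorem~\ref{thm:conv} with $u=v=\chi/c$ gives (c).
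\end{proof}

\subsection{The class $\W(1)$}
Write $F=\lam B$ and $Z=1/(1-F)=\tilde z(1)$. If $b\in\W(1)$, then $z\sim Z^2f$ by
Theorem~\ref{thm:AGR}. So $z\in\W(1)$ and $z*z=O(z)$. Since
$z*z=\sum_{k\geq0}(k+1)f^{*k}$ vanishes wherever $z$ does, there is then a
constant $C$ with
\begin{equation}\label{eq:zz}
 z*z\leq Cz\quad\text{and hence}\quad\chi*\chi\leq C^2\chi\qquad\text{on }\Z .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
We have $z(n-1+j)/z(n+j)\to1$ uniformly in $j\geq0$. Hence
$\chi(n-1)/\chi(n)\to1$, and $\chi$ is summable. Given $\epsilon>0$, choose $M$
such that $\sum_{i=M}^{N-M}z(i)z(N-i)\leq\epsilon z(N)$ for all large $N$. Then,
for all large $n$,
\begin{align*}
 \sum_{i=M}^{n-M}\chi(i)\chi(n-i)
 &=\sum_{j,k\geq0}z(j)z(k)\sum_{i=M}^{n-M}z(i+j)z(n-i+k)\\
 &\leq\epsilon\sum_{j,k\geq0}z(j)z(k)z(n+j+k)\\
 &=\epsilon\sum_{l\geq0}(z*z)(l)z(n+l)\leq C\epsilon\chi(n),
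\end{align*}
by \eqref{eq:zz}. Therefore $\chi\in\W(1)$.

Let $\theta(n)=\sum_{j\geq1}f(j)f(n+j)$, and note that
$f(n)+\theta(n)\leq\chi(n)$. The sequence $y=z-Z^2f$ obeys $y(j)=o(f(j))$ and
$\sum_jy(j)=Z-Z^2F=Z^2(1-2F)$. Splitting the sum at a large fixed index, we obtain
\[
 \sum_{j\geq0}y(j)f(n+j)=Z^2(1-2F)f(n)+o\bigl(f(n)+\theta(n)\bigr).
\]
Consequently
\[
 \chi(n)\sim Z^2\sum_{j\geq0}z(j)f(n+j)
 =Z^4\bigl((1-2F)f(n)+\theta(n)\bigr)+o(\chi(n)),
\]
which is \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
Put $\Delta(n)=\chi(n-1)-\chi(n)=o(\chi(n))$. By \eqref{eq:adv},
\[
 z(n-1)-z(n)=\Delta(n)-\sum_{j\geq1}f(j)\Delta(n+j).
\]
This is $o(\chi(n))$, because $\sum_jf(j)\chi(n+j)\leq\chi(n)$. So
Lemma~\ref{lem:inv} applies with $\gamma=\chi$, and gives
$f(n)=(1-F)^2z(n)+o(\chi(n))$.

By \eqref{eq:adv} and Fatou's lemma, $\limsup_nz(n)/\chi(n)\leq1-F$. Let $A$ be
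the set of $n\geq0$ such that $\chi(n)=\max_{j\geq n}\chi(j)$. For $n\in A$,
\eqref{eq:adv} gives $z(n)\geq(1-F)\chi(n)$. Hence
\[
 \limsup_{n\to\infty}\frac{f(n)}{\chi(n)}\leq(1-F)^3,\qquad
 \lim_{n\to\infty,\ n\in A}\frac{f(n)}{\chi(n)}=(1-F)^3 .
\]
For every $n\geq0$, the maximum of $\chi$ over $[n,\infty)$ is attained at a point
of $A$. Both claims follow, since $\Gamma(1)=G\lam/(1-F)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $f_0$, $z_0$ and $\chi_0$ correspond to the kernel of Example~\ref{ex:osc},
with $\epsilon$ small, and let $C$ be the constant in \eqref{eq:zz} for this
kernel. Then $\chi_0$ is positive on $\Z$, and
\begin{equation}\label{eq:submult}
 \chi_0(m)\chi_0(n\pm m)\leq C^2\chi_0(n),\qquad m,n\in\Z .
\end{equation}
By \eqref{eq:blow} we can choose positive integers $m_1<m_2<\cdots$ such that
\[
 \eta_k:=2C^3\sum_{i>k}\frac{f_0(m_i)}{\chi_0(m_i)}
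\]
obeys $\eta_0\leq1/2$. Let $f_k$ be obtained from $f_0$ by setting its values at
$m_1,\dots,m_k$ to zero, and let $f$ be obtained by setting its values at all the
$m_i$ to zero. Denote the associated sequences by $z_k,\chi_k$ and $z,\chi$. Since
$z\leq z_k\leq z_0$, all these kernels obey \eqref{S1} and \eqref{S2}. We show
that $b=f/\lam$ has the required property.

Put $y_k=f_k-f\geq0$. The resolvent identity and \eqref{eq:zz} give
\[
 0\leq z_k-z=z_k*z*y_k\leq Cz_0*y_k .
\]
Therefore, by \eqref{eq:submult},
\[
 0\leq\chi_k-\chi=(z_k-z)*\check z_k+z*(\check z_k-\check z)
 \leq C\chi_0*(y_k+\check y_k)\leq\eta_k\chi_0 .
\]
The case $k=0$ gives $\chi_0/2\leq\chi\leq\chi_0$. As $\chi_0\in\W(1)$ by
Theorem~\ref{thm:forward}, it follows that $\chi$ is positive and summable and
obeys \eqref{eq:W2}. It also follows that $\chi\leq\chi_k\leq(1+2\eta_k)\chi$ for
every $k$. Each $f_k$ is in $\W(1)$, so $\chi_k(n-1)/\chi_k(n)\to1$ by
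Theorem~\ref{thm:forward}. Since $\eta_k\to0$, we conclude that
$\chi(n-1)/\chi(n)\to1$. Thus $\rho\in\W(1)$, although $b(m_i)=0$ for every $i$.
\end{proof}

\end{document}
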